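\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\spec{\operatorname{Spec}}
\def\m{\mathfrak m}
\def\fa{\mathfrak a}
\def\mm{{\underline{m}}}
\def\ee{{\underline{e}}}
\def\tv{{\underline{t}}}
\def\ww{{\underline{w}}}
\def\nuv{{\underline{\nu}}}
\def\w{\widetilde}
\def\ZZ{\mathbb Z}
\def\LE{\Lambda_{\mathcal E}}
\def\LC{\Lambda_{\overline{\mathcal E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{remark}{\smallskip\noindent{\bf Remark.}}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{ $\Box$\smallskip\par}

\title{Generating sequences of plane valuations\\ by induction on the blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgado, Galindo and N\'u\~nez proved that curvettes at the ends of the dual
graph form a minimal generating sequence for a finite set of plane divisorial
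valuations and, together with the branches, for a reduced plane curve. We give
a short proof of both statements, minimality included, in any characteristic.
Generation is proved by an induction on the blow-ups which uses only the
divisibility of leading forms. Their formula relating the Poincar\'e series of
the valuations to that of a general curve then follows by counting colengths.
\end{abstract}

\section*{Introduction}

A generating sequence for a family of valuations is a set of functions whose
monomials generate all the valuation ideals of the family. For one divisorial
valuation of a two-dimensional regular local ring, the minimal ones were found
by Spivakovsky \cite{spi}. Delgado, Galindo and N\'u\~nez
\cite[Theorem 5]{dgn} found them for finite sets of divisorial valuations and
for reduced plane curves. Their theorem has since been applied to multiplier
ideals \cite{gggr} and to toric resolutions \cite{fgm}. The purpose of this
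paper is to prove it in an elementary way.

The proof in \cite{dgn} rests on the geometry of pencils, the arithmetic of the
semigroup of a branch, the conductor of a curve, Spivakovsky's theorem and a
criterion of Campillo and Galindo on graded algebras. Over $\mathbb C$, two
later approaches give the generation of the divisorial ideals.
Alberich-Carrami\~nana, \`Alvarez Montaner and Blanco \cite{aab} obtain it from
an algorithm based on Zariski's factorization of complete ideals, on unloading
and on the theory of adjacent ideals. It is also a special case of the monomial
description of the divisorial filtration of a splice-quotient singularity
(Braun \cite[Theorem 4.1]{bra}; see also N\'emethi \cite[Section 4]{nem}). None
of these results is used here.

\medskip

Our setting is that of \cite{dgn}: $(R,\m)$ is a complete regular local ring of
dimension two with an algebraically closed coefficient field $K$.

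Let $\Lambda$ be the proposed generating sequence. In Section~\ref{prelim} we
observe that, at every point which is blown up, the components of the total
transform of $\Lambda$ generate the maximal ideal (Lemma~\ref{cross}). In
Section~\ref{gen} we show that this property alone makes the valuation ideals
monomial (Proposition~\ref{key}), and we deduce the theorem of \cite{dgn}
(Theorem~\ref{main}). Minimality is proved at the point whose blow-up creates a
given end of the graph, where the property fails if the corresponding curvette
is removed. Section~\ref{poin} is an application: it recovers the formula
\cite[Theorem 6]{dgn} for the Poincar\'e series.

\smallskip

The argument for generation is as follows. Let $h$ belong to a valuation ideal.
After one blow-up, its strict transform is, by induction, a combination of
monomials whose values are at least as large as its own. On restricting to the
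exceptional line, we find a monomial whose leading form divides that of $h$.
With it we can raise the multiplicity of $h$ without leaving the ideal, and we
repeat.

Several ideas have precedents. Induction on quadratic transforms by means of
leading forms is Zariski's method for complete ideals \cite[Appendix 5]{zs}.
The closest earlier argument is that of \cite{aab}, where a power of a maximal
contact element is used to pass from a simple complete ideal to an ideal of
larger multiplicity. Treating an exceptional curve as an additional end curve
during an induction is a device from the theory of splice quotients
\cite{oku,nem}. The approximation of branches by divisorial valuations is taken
from \cite{dgn}. Our contribution to the generation argument is to let the
induction hypothesis supply the required monomial, so that no values have to be
computed.

\section{Divisorial valuations and total transforms}\label{prelim}

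A {\bf modification} is a composition
$$
\pi: X=X_N\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=\spec R,
\qquad N\ge 1,
$$
of blow-ups of closed points, called its {\bf centers}. The first center is the
origin $O$. We write $(R_P,\m_P)$ for the local ring of a closed point $P$ of
some $X_i$, we identify points having the same local ring, and we write
$S\ge P$ when $R_S\supseteq R_P$. A center $P$ gives an exceptional curve
$E_P$, whose strict transforms keep the same name, and a {\bf divisorial
valuation} $\nu_P$. This is the order along $E_P$ or, equivalently, the
$\m_P$-adic order. The strict transform of the curve $h=0$ is denoted by
$\w C_h$. A {\bf curvette} of $E_P$ is an irreducible $Q\in\m$ such that
$\w C_Q\subset X$ is smooth, meets $E_P$ transversally and meets no other
exceptional curve.

For $0\ne g\in R_P$, let $g^*\in\operatorname{gr}_{\m_P}R_P\cong K[x,y]$ be its
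{\bf leading form}. The points $T$ of $E_P$, on the surface where this curve is
created, make up the {\bf first neighborhood} of $P$. They correspond to the
nonzero linear forms $\ell_T$, up to scalars. We will use two standard facts.
\begin{itemize}
\item[(A)] Let $u$ be an equation of $E_P$ at $T$. Then $\m_PR_T=uR_T$ and
$g=u^{\nu_P(g)}g'$, where $g'\in R_T$ is the strict transform of $g$. The order
of $g'$ in the discrete valuation ring $R_T/(u)$ is the exponent of $\ell_T$ in
$g^*$. (If $\ell_T=y$ and $u=x$, then $g'\equiv g^*(1,y/x)$ modulo $u$.)
\item[(B)] The strict transform of a branch is again a branch, and the leading
form of a branch is a power of a linear form, its {\bf tangent}.
\end{itemize}

For an irreducible $g\in\m$, let $v_g(h)\in\ZZ_{\ge0}\cup\{\infty\}$ be the
order of $h$ in the normalization of $R/(g)$. If $\w C_g$ passes through $P$,
then $v_g$ extends to $R_P$ and is positive on $\m_P$.

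\medskip

Let $\Lambda\subset\m$ be a finite set of irreducible elements defining
distinct branches. Its {\bf total transform} on $X_i$ is the union of the
exceptional curves and of the curves $\w C_g$, $g\in\Lambda$. For a closed
point $P\in X_i$, let $\Lambda_P\subset\m_P$ consist of one local equation for
each component of the total transform through $P$; we take
$\Lambda_O=\Lambda$. By (B), and since exceptional curves are smooth, each
element of $\Lambda_P$ has a single tangent. Thus, with the notation of (A) and
up to units,
\begin{equation}\label{next}
\Lambda_T=\{u\}\cup\{g'\mid g\in\Lambda_P\text{ has tangent }\ell_T\}.
\end{equation}
We call $P$ a {\bf crossing} if $\Lambda_P$ generates $\m_P$.

\begin{lemma}\label{cross}
If every exceptional curve on $X$ contains at least two crossings, then every
center of $\pi$ is a crossing.
\end{lemma}

\begin{proof}
Let $P$ be the last center, and let $T\in E_P$ be a crossing. Some element of
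$\Lambda_T$ has order one in $R_T/(u)$. By (A) and (\ref{next}), it is the
strict transform of an element of $\Lambda_P$ with leading form $\ell_T$. As
there are two such points $T$, the set $\Lambda_P$ generates $\m_P$.

The map $X_N\to X_{N-1}$ sends $E_P$ to $P$ and is an isomorphism elsewhere, so
it sends crossings to crossings. It is injective on each exceptional curve
other than $E_P$. Hence the hypothesis holds on $X_{N-1}$, and we conclude by
induction on $N$.
\end{proof}

The next lemma is needed only for minimality.

\begin{lemma}\label{least}
Let $Q$ be a curvette of $E_S$, and let $0\ne h\in R$ be such that
$\w C_h\subset X$ meets $E_S$. Then $\nu_S(h)\ge\nu_S(Q)$, with equality only
if $h$ is a curvette of $E_S$.
\end{lemma}

\begin{proof}
Write the divisors of $h$ and $Q$ on $X$ as $\w C_h+Z_h$ and $\w C_Q+Z_Q$, with
$Z_h$ and $Z_Q$ exceptional. A principal divisor has degree zero on every
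exceptional curve, so
$$
\nu_S(h)=Z_h\cdot\w C_Q=-Z_h\cdot Z_Q=\w C_h\cdot Z_Q
=\sum_P\nu_P(Q)\,(\w C_h\cdot E_P),
$$
where $P$ runs over the centers. Both assertions follow, since every $\nu_P(Q)$
is positive.
\end{proof}

\section{Generating sequences}\label{gen}

A {\bf monomial} in a set is a finite product of its elements, repetitions and
the empty product being allowed. The following result is the main step of the
paper.

\begin{proposition}\label{key}
Assume that every center of $\pi$ is a crossing. Then, for every center $P$ and
all integers $m_S$, the ideal
$$
J=\{h\in R_P\mid \nu_S(h)\ge m_S\text{ for all centers }S\ge P\}
$$
is generated by monomials in $\Lambda_P$.
\end{proposition}

\begin{proof}
Let $T_1,\ldots,T_s$ ($s\ge0$) be the centers in the first neighborhood of $P$.
Let $\ell_j$ be the linear form of $T_j$ and $u_j$ an equation of $E_P$ at
$T_j$. By induction on the number of centers above $P$, we may assume the
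result at each $T_j$.

Let $M\subseteq J$ be the ideal generated by the monomials in $\Lambda_P$ that
lie in $J$. Every power of $\m_P$ is generated by monomials, because $P$ is a
crossing, and $\m_P^k\subseteq J$ for large $k$. So $\m_P^k\subseteq M$ for
large $k$, and it is enough to prove that
\begin{equation}\label{step}
h\in M+\m_P^{n+1}\qquad\text{whenever } h\in J \text{ and } \nu_P(h)=n.
\end{equation}
Indeed, the remainder in $\m_P^{n+1}$ belongs again to $J$, so (\ref{step}) can
be iterated.

Fix $j$, and let $h_j$ be the strict transform of $h$ at $T_j$. By the
induction hypothesis, $h_j$ is an $R_{T_j}$-linear combination of monomials
$\mu$ in $\Lambda_{T_j}$ such that
\begin{equation}\label{dom}
\nu_S(\mu)\ge\nu_S(h_j)\qquad\text{for all centers }S\ge T_j.
\end{equation}
In $R_{T_j}/(u_j)$ the order of $h_j$ is finite, and one of these monomials,
say $\mu_j$, has order at most that of $h_j$. In particular $u_j$ does not
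occur in $\mu_j$. By (\ref{next}), $\mu_j$ is, up to a unit, the strict
transform of a monomial $q_j$ in the elements of $\Lambda_P$ with tangent
$\ell_j$. Thus $q_j^*$ is a scalar multiple of a power of $\ell_j$ and, by (A),
it divides $h^*$.

Put $q=q_1\cdots q_s$. The forms $\ell_j$ are pairwise coprime, so $q^*$
divides $h^*$. This means that $\nu_P(q)\le n$ and
$$
h\in I+\m_P^{n+1},\qquad\text{where } I=q\,\m_P^{\,n-\nu_P(q)}.
$$
The ideal $I$ is generated by monomials, so it remains to see that
$I\subseteq J$. Let $g\in I$. Clearly $\nu_P(g)\ge n=\nu_P(h)$. Any other
center $S\ge P$ satisfies $S\ge T_j$ for some $j$. By (A), $g$ is a multiple of
$u_j^n\mu_j$ in $R_{T_j}$, while $h=u_j^nh_j$. Hence $\nu_S(g)\ge\nu_S(h)$ by
(\ref{dom}), and $g\in J$.
\end{proof}

We say that $\Lambda$ is {\bf adapted} to $\pi$ if its total transform on $X$
has normal crossings and every exceptional curve meets at least two other
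components of it. For a family $\ww=(w_1,\ldots,w_r)$ of valuations of the
types $\nu_P$ and $v_g$, and for $\mm\in\ZZ^r$, set
$$
J(\mm)=\{h\in R\mid w_i(h)\ge m_i\text{ for }1\le i\le r\}.
$$

\begin{proposition}\label{mixed}
Let $\Lambda$ be adapted to $\pi$. Suppose that each $w_i$ is either $\nu_P$
for a center $P$ or $v_g$ for some $g\in\Lambda$. Then every $J(\mm)$ is
generated by monomials in $\Lambda$.
\end{proposition}

\begin{proof}
If all the $w_i$ are divisorial, apply Lemma~\ref{cross} and then
Proposition~\ref{key} at $O$, with $m_S=0$ for the valuations $\nu_S$ outside
the family.

Suppose that $w_i=v_g$. At the point of $X$ where $\w C_g$ meets an exceptional
curve, let $u$ be an equation of that curve and $z$ one of $\w C_g$. Choose
$k\ge\max(m_i,1)$, and blow up $k$ times in succession the closed point of the
strict transform of $g$. Since only double points of the total transform are
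blown up, $\Lambda$ remains adapted. The last center has parameters
$u,\,z/u^{k-1}$, so its valuation $\nu$ is the monomial valuation with
$\nu(u)=1$ and $\nu(z)=k$. The conditions $v_g(h)\ge m_i$ and $\nu(h)\ge m_i$
both say that the expansion of $h$ in $K[[u,z]]$ has no term $u^j$ with
$j<m_i$. So we can replace $w_i$ by $\nu$ without changing $J(\mm)$. Doing this
for each such index, we reach the first case.
\end{proof}

We now describe the two situations of the theorem.

\smallskip

Let $V=\{\nu_1,\ldots,\nu_r\}$, $r\ge1$, be a set of divisorial valuations, and
put $w_i=\nu_i$. A subset of $\m$ is a {\bf generating sequence of $V$} if
every $J(\mm)$, $\mm\in\ZZ_{\ge0}^r$, is generated by monomials in that subset.
Let $\pi$ be the minimal resolution of $V$; its centers are the points $P$ such
that $P\le S$ for some $\nu_S\in V$. Let $\mathcal E$ be the set of {\bf dead
ends} of the dual graph, that is, of exceptional curves which meet exactly one
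other. Choose a curvette $Q_\rho$ of each $\rho\in\mathcal E$, and set
$$
\LE=\{Q_\rho\mid\rho\in\mathcal E\}.
$$
In the degenerate case $V=\{\nu_O\}$, the only exceptional curve must be
counted as two dead ends, with curvettes through two different points.

\smallskip

Let $C$ be a reduced curve with equation $f=f_1\cdots f_r$, the $f_i$ being
irreducible, and put $w_i=v_i:=v_{f_i}$. Its valuation ideals are the ideals
$J(\mm)/(f)$ of $R/(f)$. A subset of $\m$ is a {\bf generating sequence of $C$}
if each of them is generated by images of monomials in that subset. Let $\pi$
be the minimal embedded resolution of $C$ (with $N\ge1$, as always); its
centers lie on strict transforms of $C$. The dual graph now has an arrow for
each branch, and $\mathcal E$ is the set of exceptional curves which meet
exactly one other component of the total transform of $C$. Choose curvettes
$Q_\rho$ whose strict transforms are disjoint from that of $C$, and set
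$$
\LC=\{Q_\rho\mid\rho\in\mathcal E\}\cup\{f_1,\ldots,f_r\},
$$
leaving out $f_1$ when $r=1$.

\smallskip

In both cases, a generating sequence is {\bf minimal} if no proper subset of it
is a generating sequence.

\begin{theorem}[Delgado, Galindo, N\'u\~nez]\label{main}
For every choice of the curvettes, $\LE$ is a minimal generating sequence of
$V$, and $\LC$ is a minimal generating sequence of $C$.
\end{theorem}

\begin{proof}
Put $\Lambda=\LE$ in the first case and $\Lambda=\LC\cup\{f_1\}$ in the second.
By construction $\Lambda$ is adapted to $\pi$, so it is a generating sequence
by Proposition~\ref{mixed}. For a curve with $r=1$, the element $f_1$ vanishes
in $R/(f)$ and can be left out.

\smallskip

{\it No curvette $Q=Q_\rho$ can be omitted.} We will find an ideal which does
not contain $Q$ but contains every monomial in $\Lambda\setminus\{Q\}$ lying in
$J(\ww(Q))$. This suffices also for $C$, since $f$ is one of those monomials.

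Let $P$ be the center with $\rho=E_P$. On $X$, the curve $E_P$ meets the rest
of the total transform of $\Lambda$ at exactly two points. One of them, $T$,
lies on $\w C_Q$; let $\ell$ be the linear form of the other. A center in the
first neighborhood of $P$ gives a point of $E_P\subset X$ lying on a second
exceptional curve, so its linear form can only be $\ell$. Near every other
point of $E_P$, the later blow-ups change nothing. Therefore, by (A) and
(\ref{next}), $\Lambda_P$ contains an equation $z$ of $\w C_Q$ with
$z^*=\ell_T$, and all its other elements have tangent $\ell$. Let
$\fa\subset R_P$ be generated by $\m_P^2$ and an element with leading form
$\ell$. Then
$$
\Lambda_P\setminus\{z\}\subset\fa,\qquad z\notin\fa .
$$
If $P=O$, then $\fa$ is the required ideal.

Suppose that $P\ne O$. Exceptional curves are never tangent to each other, so
exactly one passes through $P$. Let $u\in\fa$ be its equation. On the surface
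containing $P$, the element $Q$ is a curvette of this curve, and we may write
$Q=u^bz$ with $b\ge1$. Thus $Q\notin u^b\fa$. Since $\pi$ is minimal, some
$w_i$ is defined on $R_P$ and positive on $\m_P$. Let $q\in J(\ww(Q))$ be a
monomial in $\Lambda\setminus\{Q\}$, and write $q=u^cq'$, where $q'$ is its
strict transform at $P$.
\begin{itemize}
\item If $q'$ is a unit, then $c\,w_i(u)=w_i(q)\ge w_i(Q)>b\,w_i(u)$, so $c>b$.
\item Otherwise $c\ge b$, by Lemma~\ref{least} applied to the surface
containing $P$. Moreover $q'$ is a multiple of an element of
$\Lambda_P\setminus\{z\}$, so $q'\in\fa$.
\end{itemize}
In both cases $q\in u^b\fa$, so $u^b\fa\cap R$ is the required ideal.

\smallskip

{\it No $f_i$ can be omitted when $r>1$.} Choose $j\ne i$ and put $a=v_j(f_i)$.
Let $d$ be the maximum of $v_i$ on $\Lambda\setminus\{f_i\}$. Both numbers are
finite. The valuation ideal $\{h\mid v_i(h)>ad\}$ contains $f_i$. A monomial in
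$\Lambda\setminus\{f_i\}$ lying in it has more than $a$ factors, so its value
under $v_j$ exceeds $a$. As $v_j(f)=\infty$, these monomials and $f$ generate
an ideal which does not contain $f_i$.
\end{proof}

\begin{remark}
As in \cite{dgn}, the proof shows that every generating sequence of $V$ or of
$C$ contains a curvette of each dead end. Indeed, some monomial $q$ in the
given sequence lies in $J(\ww(Q))$ but not in $u^b\fa$ (read $u=1$ and $b=c=0$
if $P=O$). The inequalities for $c$ in the two cases above hold for any nonzero
element of $J(\ww(Q))$, and they force $c=b$ and $q'\in\m_P\setminus\fa$. So
$q$ is irreducible (by Lemma~\ref{least} if $P\ne O$), and hence it is a member
of the sequence. Its strict transform is smooth at $P$ with a tangent other
than $\ell$, so it is a curvette of $E_P$.
\end{remark}

\section{Poincar\'e series}\label{poin}

Let $V=\{\nu_1,\ldots,\nu_r\}$, $r>1$, have minimal resolution $\pi$. Let $f_i$
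be a curvette of the exceptional curve defining $\nu_i$. The curve $C$ with
equation $f=f_1\cdots f_r$ is called a {\bf general curve} of $V$. Put
$\nuv=(\nu_1,\ldots,\nu_r)$, $B^i=\nuv(f_i)$ and $\ee=(1,\ldots,1)$.

With the ideals $J(\mm)$ of $V$, form the Laurent series
$$
L_V=\sum_{\mm\in\ZZ^r}\dim_K\frac{J(\mm)}{J(\mm+\ee)}\;\tv^{\mm},
\qquad P'_V=L_V\cdot\prod_{i=1}^r(t_i-1).
$$
The coefficient of $\tv^{\mm}$ in $L_V$ does not depend on $m_i$ as long as
$m_i<0$. Hence $P'_V$ is a power series, and so is the {\bf Poincar\'e series}
$P_V=P'_V/(\tv^{\ee}-1)$. The series $L_C$, $P'_C$ and $P_C$ are defined in the
same way from the valuation ideals of $C$.

\begin{theorem}[Delgado, Galindo, N\'u\~nez]\label{series}
If $C$ is a general curve of $V$, then
$$
P_C=P_V\cdot\prod_{i=1}^r\bigl(1-\tv^{B^i}\bigr).
$$
\end{theorem}

\begin{proof}
Let $\Lambda$ consist of the $f_i$ and of one curvette for each dead end of $V$
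met by no $\w C_{f_i}$. This set is adapted to $\pi$. In the parameters $u,z$
used for Proposition~\ref{mixed}, $\nu_i(h)$ is the exponent of $u$ in $h$ and
$v_i(h)$ is the order of $h(u,0)$. So $v_i\ge\nu_i$, with equality on
$\Lambda\setminus\{f_i\}$.

We exchange the valuations one at a time. For $0\le s\le r$, let $J_s(\mm)$ be
the ideals of the family $(v_1,\ldots,v_s,\nu_{s+1},\ldots,\nu_r)$. Write
$\lambda(J)=\dim_KR/J$ and
$H_s=\sum_{\mm\in\ZZ^r}\lambda(J_s(\mm))\,\tv^{\mm}$. Let $s\ge1$. A monomial
in $\Lambda\setminus\{f_s\}$ lies in $J_s(\mm)$ if and only if it lies in
$J_{s-1}(\mm)$. By Proposition~\ref{mixed},
$$
J_s(\mm)+(f_s)=J_{s-1}(\mm)+(f_s).
$$
For any ideal $J$ of finite colength, multiplication by $f_s$ gives
$\lambda(J+(f_s))=\lambda(J)-\lambda(J:f_s)$. Since
$J_{s-1}(\mm):f_s=J_{s-1}(\mm-B^s)$, we obtain
$$
\lambda(J_s(\mm))-\lambda(J_s(\mm):f_s)
=\lambda(J_{s-1}(\mm))-\lambda(J_{s-1}(\mm-B^s)).
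$$
The ideal $J_s(\mm):f_s$ does not depend on $m_s$, because $v_s(f_s)=\infty$.
Therefore
$$
(t_s-1)H_s=(t_s-1)\bigl(1-\tv^{B^s}\bigr)H_{s-1},\qquad 1\le s\le r.
$$
As $L_V=(\tv^{-\ee}-1)H_0$ and $L_C=(\tv^{-\ee}-1)H_r$, these $r$ equalities
give $P'_C=P'_V\prod_i(1-\tv^{B^i})$. It remains to divide by $\tv^{\ee}-1$.
\end{proof}

\medskip

\noindent{\bf Example.} In $R=K[[x,y]]$, blow up the points $P_1,P_2,P_3$ with
parameters $(x,y)$, $(x,y/x)$ and $(y/x,x^2/y)$. The dual graph is the chain
$E_{P_1},E_{P_3},E_{P_2}$, and $x$, $y^2-x^3$, $y$ are curvettes of these
curves, in that order. By Theorem~\ref{main}, $\{x,y\}$ is a minimal generating
sequence of $V=\{\nu_{P_2},\nu_{P_3}\}$. The curve $C$ with $f_1=y$ and
$f_2=y^2-x^3$ is general for $V$. Its only dead end is $E_{P_1}$, so
$\{x,y,y^2-x^3\}$ is a minimal generating sequence of $C$.

Both valuations of $V$ are monomial, with $\nuv(x)=(1,2)$ and $\nuv(y)=(2,3)$,
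and each $x^ay^b$ contributes $\tv^{\nuv(x^ay^b)}$ to $P_V$. Since $B^1=(2,3)$
and $B^2=(3,6)$, Theorem~\ref{series} gives
$$
P_C=\frac{(1-t_1^2t_2^3)(1-t_1^3t_2^6)}{(1-t_1t_2^2)(1-t_1^2t_2^3)}
=1+t_1t_2^2+t_1^2t_2^4 .
$$

\begin{thebibliography}{9}

\bibitem{aab} M. Alberich-Carrami\~nana, J. \`Alvarez Montaner, G. Blanco,
{\it Monomial generators of complete planar ideals}, arXiv:1701.03503.

\bibitem{bra} G. Braun, {\it Geometry of splice-quotient singularities},
arXiv:0812.4403.

\bibitem{fgm} A. B. de Felipe, P. D. Gonz\'alez P\'erez, H. Mourtada,
{\it Resolving singularities of curves with one toric morphism},
arXiv:2110.11276.

\bibitem{dgn} F. Delgado, C. Galindo, A. N\'u\~nez, {\it Generating sequences
and Poincar\'e series for a finite set of plane divisorial valuations},
Adv. Math. 219 (2008), 1632--1655; arXiv:0806.2856.

\bibitem{gggr} P. D. Gonz\'alez P\'erez, M. Gonz\'alez Villa, C. R. Guzm\'an
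Dur\'an, M. Robredo Buces, {\it Multiplier ideals of plane curve singularities
via Newton polygons}, arXiv:2109.13294.

\bibitem{nem} A. N\'emethi, {\it The cohomology of line bundles of
splice-quotient singularities}, arXiv:0810.4129.

\bibitem{oku} T. Okuma, {\it The geometric genus of splice-quotient
singularities}, arXiv:math/0610464.

\bibitem{spi} M. Spivakovsky, {\it Valuations in function fields of surfaces},
Amer. J. Math. 112 (1990), 107--156.

\bibitem{zs} O. Zariski, P. Samuel, {\it Commutative Algebra}, Vol. II,
Van Nostrand, 1960.

\end{thebibliography}

\end{document}
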